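\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ls}{\lambda^{\sharp}}

\title[A band of eigenvalues for the nonlocal $p$-Laplacian]{Eigenvalues for the nonlocal $p$-Laplacian of order zero: a continuous band in every domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet eigenvalue problem
\[
\begin{cases}
-\Delta_{J,p}u=\lambda|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\]
where $\Delta_{J,p}$ is the nonlocal $p$-Laplacian with a continuous, compactly supported kernel.

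For every $p>2$, every kernel and every bounded domain, we prove that the spectrum contains a whole interval $(2,\ls)$ of eigenvalues of infinite multiplicity. The endpoints are the limits of the lower and the upper Ljusternik--Schnirelmann sequences. When the kernel is constant on $\Omega-\Omega$ we determine the spectrum completely. We also prove, for all $p>1$, that the first eigenvalue is attained, simple and isolated, and that its eigenfunction is the limit of those of the mixed local and nonlocal problem. This answers two questions left open by Del Pezzo, Ferreira and Rossi.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet eigenvalues of the $p$-Laplacian are well understood only at the bottom of the spectrum. The first one is simple and isolated \cite{Lind}, and Ljusternik--Schnirelmann (LS) theory produces an unbounded sequence of further ones \cite{GP}. The central question is what else the spectrum contains. Eigenvalues outside the LS sequence were found in \cite{BR} for periodic problems with a potential or a weight. For the Dirichlet problem they were found only recently, by Bobkov \cite{Bob} for $p>2$ close to $2$ and by Fern\'andez Bonder and Pinasco \cite{FBP} for every $p\ne2$, in suitably chosen domains. The last paper singles out the discreteness of the spectrum as the main open problem. Accumulating critical values occur for a subhomogeneous variant in a disconnected set \cite{BF}. On a finite graph the spectrum is finite, although it can be exponentially large \cite{Col}.

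Less is known for nonlocal operators of order zero. For $p=2$ the principal eigenvalue is studied in \cite{GR,Cov}. For $p\neq2$ the Rayleigh quotient has a positive infimum \cite{AMRT}, but there is no compact embedding, and Del Pezzo, Ferreira and Rossi \cite{DFR} pointed out that it was not known whether the infimum is attained. They restored compactness by adding the local $p$-Laplacian, and left open whether the first eigenfunctions converge when the local term is switched off. For minimax values of related operators on graphons see \cite{Zh}.

Our aim is to show that for the operator of order zero the discreteness question has a negative answer in \emph{every} domain. We study
\begin{equation}\label{eq:EP}
\begin{cases}
-\Delta_{J,p}u=\lambda\varphi(u)&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $\varphi(s)=|s|^{p-2}s$ and
\[
\Delta_{J,p}u(x)=2\int_{\R^N}J(x-y)\varphi(u(y)-u(x))\,dy .
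\]
The set $\Omega\subset\R^N$, $N\ge1$, is bounded, open and connected, with no condition on its boundary. The kernel $J$ is continuous, nonnegative, radial and compactly supported, with $J(0)>0$ and $\int J=1$.

A number $\lambda$ is an eigenvalue if some $u\in L^p(\Omega)\setminus\{0\}$, extended by zero, satisfies \eqref{eq:EP} almost everywhere. We write $\sigma$ for the set of eigenvalues. Testing with $u$ gives $\E(u)=\lambda\|u\|_p^p$, where
\[
\E(u)=\int_{\R^N}\int_{\R^N}J(x-y)|u(x)-u(y)|^p\,dx\,dy .
\]
Let $S$ be the unit sphere of $L^p(\Omega)$ and $\lambda_1=\inf_S\E$. We begin with the two questions of \cite{DFR}.

\begin{theorem}\label{thm:first}
Let $1<p<\infty$. Then $\lambda_1\in(0,2)$ is a simple and isolated eigenvalue. It has an eigenfunction $u_1\in S$ that is continuous and positive in $\Ob$.

For $\alpha,\beta>0$ let $u_{\alpha,\beta}\in S$ be a nonnegative first eigenfunction of $-\alpha\Delta_p-\beta\Delta_{J,p}$, that is, a minimizer of $\alpha\|\nabla u\|_p^p+\beta\E(u)$ in $S\cap W^{1,p}_0(\Omega)$. Then $u_{\alpha,\beta}\to u_1$ in $L^p(\Omega)$ as $(\alpha,\beta)\to(0,1)$.
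\end{theorem}

Higher up, the spectrum looks very different. Define
\[
\Ss(u)=\int_{\R^N}\int_{\R^N}J(x-y)\,\frac{|u(x)+u(y)|^p+|u(x)-u(y)|^p}{2}\,dx\,dy,
\qquad \ls=\sup_S\Ss .
\]
The choice of a constant function shows that
\begin{equation}\label{eq:lower}
\ls\ge 2+\frac{2^{p-1}-2}{|\Omega|}\int_\Omega\int_\Omega J(x-y)\,dx\,dy ,
\end{equation}
so $\ls>2$ when $p>2$. The following is our main result.

\begin{theorem}\label{thm:band}
Let $p>2$. Every $\lambda\in(2,\ls)$ is an eigenvalue of \eqref{eq:EP}. It has a sequence of eigenfunctions in $S$ that is bounded in $L^\infty(\Omega)$ and converges weakly to zero. In particular, its eigenfunctions span an infinite dimensional space.
\end{theorem}

Both endpoints have a variational meaning. Let $\Sigma_k$ be the family of compact symmetric subsets of $S$ of Krasnosel'ski\u{\i} genus at least $k$. Since $\E$ is bounded on $S$, there are two LS sequences,
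\[
\lambda_k^-=\inf_{Y\in\Sigma_k}\max_Y\E,\qquad
\lambda_k^+=\sup_{Y\in\Sigma_k}\min_Y\E .
\]

\begin{theorem}\label{thm:LS}
Let $p>2$. Then $\lambda_k^-\nearrow2$ and $\lambda_k^+\searrow\ls$ as $k\to\infty$. Hence none of the eigenvalues of Theorem \ref{thm:band} belongs to either sequence.
\end{theorem}

For $p=2$ the operator is twice the identity plus a compact operator, and its essential spectrum is the single point $2=\ls$. Thus for $p>2$ this point opens into a band, which is filled with true eigenvalues. The band cannot be enlarged in general, as the following complete description shows. It is a continuum counterpart of the computations for the complete graph in \cite{Am1}.

\begin{theorem}\label{thm:const}
Let $p>2$, assume that $J$ is constant on $\Omega-\Omega$, and put $m=J(0)|\Omega|$. Then $\lambda_1=2(1-m)$, $\ls=2+(2^{p-1}-2)m$, and
\[
\sigma=\{\lambda_1\}\cup(2,\ls].
\]
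\end{theorem}

The eigenfunctions of Theorem \ref{thm:band} oscillate finely between three phases, close to $v$, $-v$ and $0$, where $v$ maximizes $\Ss$. An infinitely fine mixture of these phases solves an averaged system, and the proportion of the zero phase determines $\lambda$. The difficulty is to obtain an exact solution for this same $\lambda$, because the linearized system is always degenerate. We prove that its whole cokernel can be reached by varying the local proportions of the phases (Lemma \ref{lem:control}). The sets occupied by the phases are then made to depend on the unknown, and Schauder's theorem applies.

Two ingredients of this scheme are borrowed. Discontinuous solutions that follow different branches on different sets were constructed by Bates and Chmaj \cite{BC} for nonlocal bistable equations. Replacing proportions by finely mixed sets is the chattering device of control theory \cite{Young}.

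\begin{remark}
Suppose that the Fourier transform of $J$ is nonnegative. The map $u\mapsto u(x)-u(y)$, with values in $L^q(J(x-y)\,dx\,dy)$, then has norm at most $\sqrt2$ for $q=2$ and at most $2$ for $q=\infty$. By the Riesz--Thorin theorem, $\sigma\subset[\lambda_1,2^{p-1}]$ for $p>2$. For the dilated domains $R\Omega$, the right-hand side of \eqref{eq:lower} tends to $2^{p-1}$ as $R\to\infty$. So in large domains the band asymptotically fills all the room available above $2$.
\end{remark}

\begin{remark}
The oscillating eigenfunctions have no counterpart in $W^{1,p}_0(\Omega)$, and our results do not decide whether the spectrum is discrete for the local or for the mixed operator. The proof of Theorem \ref{thm:band} uses that $\varphi\in C^1$, and we do not obtain a band for $1<p<2$. For a general kernel we do not describe the eigenvalues in $(\lambda_1,2]$ or in $[\ls,\infty)$.
\end{remark}

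\section{Some general results}

Put $m(x)=\int_\Omega J(x-y)\,dy$. This function is continuous and satisfies $0<m_0\le m\le1$ in $\Ob$ for some constant $m_0$. With $\mu=\lambda/2$, problem \eqref{eq:EP} reads
\begin{equation}\label{eq:pt}
\int_\Omega J(x-y)\varphi(u(x)-u(y))\,dy+(1-m(x)-\mu)\varphi(u(x))=0 ,
\end{equation}
and
\[
\E(u)=\int_\Omega\int_\Omega J(x-y)|u(x)-u(y)|^p\,dx\,dy+2\int_\Omega(1-m)|u|^p\,dx .
\]

Fix $\rho>0$ such that $J(z)\ge J(0)/2$ for $|z|\le4\rho$. Cover $\Ob$ by finitely many open balls $B_i$ of radius $\rho$ with centres in $\Omega$, and let $U_i=B_i\cap\Omega$. We call $i$ and $j$ adjacent if $B_i\cap B_j\ne\emptyset$. Since $\Ob$ is connected, any two indices are joined by a chain of adjacent ones.

\subsection{Maximum principle and compactness}

\begin{lemma}\label{lem:mp}
Let $c\in C(\Ob\times\Ob)$ be positive. If $f\in C(\Ob)$ satisfies
\[
\int_\Omega J(x-y)c(x,y)(f(x)-f(y))\,dy=0\qquad\text{for all }x\in\Ob,
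\]
then $f$ is constant.
\end{lemma}

\begin{proof}
If $x$ is a maximum point, the integrand is nonnegative, so $f=f(x)$ in $\Ob\cap B(x,\rho)$. The set of maximum points is therefore open and closed in $\Ob$.
\end{proof}

\begin{lemma}\label{lem:comp}
If $(f_n)$ is bounded in $L^p(\Omega)$ and $\int_\Omega\int_\Omega J(x-y)|f_n(x)-f_n(y)|^p\,dx\,dy\to0$, then a subsequence converges in $L^p(\Omega)$ to a constant.
\end{lemma}

\begin{proof}
Let $c_n^i$ be the mean of $f_n$ on $U_i$. By Jensen's inequality, $\|f_n-c_n^i\|_{L^p(U_j)}\to0$ whenever $i$ and $j$ are adjacent, including the case $i=j$. Hence the bounded sequences $(c_n^i)_n$ differ from one another by $o(1)$, and the claim follows.
\end{proof}

\subsection{Pointwise inequalities}

For $p>2$ and $t\ge0$ let
\[
q(t)=\frac{\varphi(1+t)+\varphi(1-t)}2,\qquad
w_\pm(t)=\frac{|1+t|^{p-2}\pm|1-t|^{p-2}}2 .
\]
For $t>0$ we have
\begin{equation}\label{eq:q}
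q=w_++tw_-,\qquad q'=(p-1)w_->0,\qquad w_-(1/t)=t^{2-p}w_-(t).
\end{equation}
Moreover $q(0)=1$ and $q(t)\to\infty$ as $t\to\infty$.

The first inequality below is the discrete Picone inequality \cite{Am2}. The second is the one behind Hanner's inequality, see \cite[Theorem 2.5]{LL}.

\begin{lemma}\label{lem:ineq}
Let $a,b\in\R$ and $t>0$.
\begin{enumerate}
\item[(i)] If $p>1$, then
\[
P(a,b,t)\coloneqq|a-b|^p-\varphi(1-t)|a|^p-\varphi(1-1/t)|b|^p\ge0,
\]
with equality if and only if $b=ta$.
\item[(ii)] If $p>2$, then
\[
|a|^p+|b|^p\le\frac{|a+b|^p+|a-b|^p}2\le q(t)|a|^p+q(1/t)|b|^p ,
\]
with equality on the right if $b=ta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b>0$. For $t\neq1$ the derivative of $t\mapsto\varphi(1-t)a^p+\varphi(1-1/t)b^p$ is
\[
-(p-1)|1-t|^{p-2}(a^p-b^p/t^p).
\]
So this function has a strict maximum at $t=b/a$, where it equals $|a-b|^p$. The case $a,b<0$ is the same. If $ab=0$ we use that $\varphi(1-s)<1$ for $s>0$. If $ab<0$ we use that $|a-b|>\big||a|-|b|\big|$. This proves (i).

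In (ii) we may assume that $a,b>0$. By \eqref{eq:q}, the derivative of the right-hand side with respect to $t$ is $q'(t)(a^p-b^p/t^p)$. Its minimum is thus attained at $t=b/a$, where it equals the middle term. Since $q\ge1$, the left inequality follows too.
\end{proof}

\subsection{Positive solutions}

The next lemma, of Perron--Frobenius type, provides both $u_1$ and the maximizer of $\Ss$. We prove it by the vanishing discount method of \cite{LPV}.

\begin{lemma}\label{lem:PF}
Let $\kappa\colon[0,\infty)\to[0,\infty)$ be continuous, strictly increasing and unbounded, with $\kappa(0)=0$. There exist $\nu>0$ and $v\in C(\Ob)$, positive in $\Ob$, such that
\[
\int_\Omega J(x-y)\,\kappa\Big(\frac{v(y)}{v(x)}\Big)\,dy=\nu\qquad\text{for all }x\in\Ob .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $W\in C(\Ob)$ with $0\le W\le\kappa(1)/\delta$, let $TW(x)$ be the unique zero of the decreasing function
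\[
s\mapsto\int_\Omega J(x-y)\kappa(e^{W(y)-s})\,dy-\delta s .
\]
This function is positive at $0$ and nonpositive at $\kappa(1)/\delta$, so $0\le TW\le\kappa(1)/\delta$. Its difference quotients are at most $-\delta$. Therefore $T$ is continuous and
\[
|TW(x)-TW(x')|\le\delta^{-1}\kappa(e^{\kappa(1)/\delta})\,\|J(x-\cdot)-J(x'-\cdot)\|_1 .
\]
Schauder's theorem gives a fixed point $W_\delta$. At a minimum point of $W_\delta$ the equation yields $\delta W_\delta\ge\kappa(1)m_0$. Thus $v_\delta=\exp(W_\delta-\max W_\delta)$ satisfies $\max v_\delta=1$ and
\begin{equation}\label{eq:disc}
\kappa(1)m_0\le\int_\Omega J(x-y)\,\kappa\Big(\frac{v_\delta(y)}{v_\delta(x)}\Big)\,dy=\delta W_\delta(x)\le\kappa(1).
\end{equation}

We claim that $v_\delta\ge c_1>0$, where this and the following constants do not depend on $\delta$. At a maximum point, \eqref{eq:disc} gives $\|J\|_\infty\int_\Omega\kappa(v_\delta)\ge\kappa(1)m_0$. Since $v_\delta\le1$ and $\kappa(0)=0$, there are $c>0$ and an index $i$ such that
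\begin{equation}\label{eq:mass}
|U_i\cap\{v_\delta\ge c\}|\ge c .
\end{equation}
If $j$ is adjacent to $i$ and $x\in B_j\cap\Ob$, then \eqref{eq:disc} and \eqref{eq:mass} give
\[
\tfrac12J(0)\,c\,\kappa(c/v_\delta(x))\le\kappa(1).
\]
As $\kappa$ is unbounded, $v_\delta\ge c'>0$ in $B_j\cap\Ob$. In particular \eqref{eq:mass} holds for $j$ with a smaller constant. Finitely many steps prove the claim.

It follows that the oscillation of $W_\delta$ is bounded. So $\delta W_\delta$ converges uniformly to a constant $\nu>0$ along a sequence $\delta\to0$. The functions
\[
H_\delta(x,s)=\int_\Omega J(x-y)\kappa(v_\delta(y)/s)\,dy
\]
are bounded and equicontinuous in $\Ob\times[c_1,1]$, and we may assume that they converge uniformly to some $H$. For every $\varepsilon>0$ there is $\gamma>0$ such that $H_\delta(x,s)-H_\delta(x,s')\ge\gamma$ whenever $s'\ge s+\varepsilon$, and the same holds for $H$. Since $H(x,v_\delta(x))\to\nu$ uniformly, $(v_\delta)$ is a Cauchy sequence in $C(\Ob)$. Its limit is the required function.
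\end{proof}

\section{The first eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Apply Lemma \ref{lem:PF} with $\kappa(t)=1-\varphi(1-t)$. Call the resulting number $\nu_1$ and the resulting function, normalized in $S$, $u_1$. Dividing \eqref{eq:pt} by $\varphi(u_1(x))$, we see that $u_1$ is an eigenfunction with eigenvalue $2(1-\nu_1)<2$.

Let $\tilde u$ be any eigenfunction with positive essential infimum, and let $\lambda$ be its eigenvalue. By \eqref{eq:pt} and the symmetry of $J$,
\begin{equation}\label{eq:picone}
\E(u)-\lambda\|u\|_p^p=\int_\Omega\int_\Omega J(x-y)\,P\Big(u(x),u(y),\frac{\tilde u(y)}{\tilde u(x)}\Big)\,dx\,dy\ge0 .
\end{equation}
All the integrals converge if $u$ is bounded, and also if $\tilde u=u_1$ and $u\in L^p(\Omega)$. The choice $\tilde u=u_1$ shows that $\lambda_1=\E(u_1)=2(1-\nu_1)$. This number is positive, because $m\not\equiv1$ in a bounded set.

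\emph{Minimizing sequences.} Let $u_n\in S$ with $\E(u_n)\to\lambda_1$. The quotient $t=u_1(y)/u_1(x)$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{lem:ineq}(i), homogeneity and compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
|a-b/t|^p\le C_\varepsilon P(a,b,t)+\varepsilon(|a|^p+|b|^p)
\]
for these $t$ and all $a,b$. By \eqref{eq:picone}, Lemma \ref{lem:comp} applies to $u_n/u_1$. Hence a subsequence of $(u_n)$ converges in $L^p(\Omega)$ to $u_1$ or to $-u_1$. In particular $\lambda_1$ is simple.

Since $C_c^\infty(\Omega)$ is dense in $L^p(\Omega)$ and $\E$ is continuous,
\[
\limsup_{(\alpha,\beta)\to(0,1)}\Big(\alpha\|\nabla u_{\alpha,\beta}\|_p^p+\beta\E(u_{\alpha,\beta})\Big)\le\lambda_1 .
\]
Thus $\E(u_{\alpha,\beta})\to\lambda_1$. As $u_{\alpha,\beta}\ge0$, we conclude that $u_{\alpha,\beta}\to u_1$.

\emph{Isolation.} Suppose that there are eigenvalues $\ell_n>\lambda_1$ with $\ell_n\to\lambda_1$, and let $z_n\in S$ be corresponding eigenfunctions. We may assume that $z_n\to u_1$ in $L^p(\Omega)$. Put
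\[
f_n(x,s)=\int_\Omega J(x-y)\varphi(s-z_n(y))\,dy+\Big(1-m(x)-\frac{\ell_n}2\Big)\varphi(s),
\]
and define $f$ in the same way with $u_1$ and $\lambda_1$.

For $s\le0$ we have $f(x,s)<\nu_1\varphi(s)\le0$. By continuity there is $c>0$ such that
\[
f(x,s)\le-c(1+|s|^{p-1})\qquad\text{for }x\in\Ob,\ s\le c .
\]
The difference $|\varphi(s-a)-\varphi(s-b)|$ is bounded by $C|a-b|^{p-1}$ if $p\le2$, and by $C(|s|+|a|+|b|)^{p-2}|a-b|$ if $p>2$. H\"older's inequality then gives $|f_n-f|/(1+|s|^{p-1})\to0$ uniformly in $\Ob\times\R$.

Since $f_n(x,z_n(x))=0$ almost everywhere, it follows that $z_n>c$ almost everywhere for large $n$. Now \eqref{eq:picone} with $\tilde u=z_n$ and $u=u_1$ gives $\ell_n\le\lambda_1$, a contradiction.
\end{proof}

\section{The band}

From now on $p>2$, so that $\varphi\in C^1(\R)$ and $\varphi'(0)=0$. Let $\nu>0$ and $v\in S$ be given by Lemma \ref{lem:PF} with $\kappa=q-1$. To shorten the formulas, a hat denotes evaluation at $y$, functions without a hat are evaluated at $x$, and
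\[
t=\frac{\hat v}{v},\qquad I[g](x)=\int_\Omega J(x-y)g(x,y)\,dy .
\]
The functions $q$ and $w_\pm$ are evaluated at $t$ unless another argument is shown. Thus $I[q]=m+\nu$. Integrating Lemma \ref{lem:ineq}(ii) with this $t$, we get
\begin{equation}\label{eq:S}
2\le\Ss(u)\le\Ss(v)=2+2\nu\qquad\text{for all }u\in S .
\end{equation}
Hence $\ls=2+2\nu$. Fix $\lambda\in(2,\ls)$ and write
\[
\mu=\lambda/2=1+\theta\nu,\qquad 0<\theta<1 .
\]

\subsection{The averaged system}

Let $X=C(\Ob)^3$ with the supremum norm. For phases $a\in X$ and proportions $\vartheta\in L^\infty(\Omega)^3$ define
\[
f(x,s;a,\vartheta)=\sum_{j=1}^3\int_\Omega J(x-y)\vartheta_j(y)\varphi(s-a_j(y))\,dy+(1-m(x)-\mu)\varphi(s),
\]
and define $F(a,\vartheta)\in X$ by
\[
F_i(a,\vartheta)(x)=f(x,a_i(x);a,\vartheta).
\]
The map $F$ is of class $C^1$. If the $\vartheta_j$ are the characteristic functions of a partition of $\Omega$ and $F(a,\vartheta)=0$, then $u=\sum_j\vartheta_ja_j$ solves \eqref{eq:pt}.

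Our reference state is
\[
\bar a=(v,-v,0),\qquad\bar\vartheta=\Big(\frac\theta2,\frac\theta2,1-\theta\Big).
\]
The function $f(x,\cdot\,;\bar a,\bar\vartheta)$ is odd, and its value at $s=v(x)$ is
\begin{equation}\label{eq:ref}
\varphi(v)\big(\theta I[q]+(1-\theta)m+1-m-\mu\big)=\varphi(v)(\theta\nu+1-\mu)=0 .
\end{equation}
So $F(\bar a,\bar\vartheta)=0$. Let $d_i(x)=\partial_sf(x,\bar a_i(x);\bar a,\bar\vartheta)$. By \eqref{eq:ref} and \eqref{eq:q},
\begin{align*}
d_1=d_2&=(p-1)v^{p-2}\,\theta I[w_+-q]=-(p-1)\theta v^{p-2}I[tw_-]<0,\\
d_3&=(p-1)\theta I[\hat v^{p-2}]>0 .
\end{align*}
Therefore the multiplication operator $(Dh)_i=d_ih_i$ is invertible on $X$.

The partial derivatives of $F$ at $(\bar a,\bar\vartheta)$ with respect to $a$ and $\vartheta$ are
\begin{align*}
(Lh)_i(x)&=d_i(x)h_i(x)-\sum_j\bar\vartheta_j\int_\Omega J(x-y)\varphi'(\bar a_i(x)-\bar a_j(y))h_j(y)\,dy,\\
(M\zeta)_i(x)&=\sum_j\int_\Omega J(x-y)\varphi(\bar a_i(x)-\bar a_j(y))\zeta_j(y)\,dy .
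\end{align*}
The operator $L-D$ is compact, so $L$ is Fredholm of index zero. Moreover $L$ is symmetric for the inner product
\[
\langle g,h\rangle=\sum_i\bar\vartheta_i\int_\Omega g_ih_i\,dx .
\]
It has a nontrivial kernel, since $L\bar a=0$ by homogeneity.

\subsection{Varying the proportions}

The admissible variations of the proportions form the space
\[
Z=\{\zeta\in X:\zeta_1+\zeta_2+\zeta_3=0\}.
\]

\begin{lemma}\label{lem:control}
If $L\psi=0$ and $\langle\psi,M\zeta\rangle=0$ for all $\zeta\in Z$, then $\psi=0$.
\end{lemma}

\begin{proof}
Write $\psi_1=\chi+\eta$ and $\psi_2=\chi-\eta$. By Fubini's theorem, $\langle\psi,M\zeta\rangle=\sum_j\int_\Omega\zeta_jg_j\,dx$, where
\[
g_j(x)=\sum_i\bar\vartheta_i\int_\Omega J(x-y)\psi_i(y)\varphi(\bar a_i(y)-\bar a_j(x))\,dy .
\]
The second hypothesis means that $g_1=g_2=g_3$. Inserting $\bar a$ and $\bar\vartheta$, we find
\begin{align*}
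g_1&=\theta I[\hat\eta\,\varphi(\hat v)q(1/t)]-\varphi(v)\big(\theta I[q\hat\chi]+(1-\theta)I[\hat\psi_3]\big),\\
g_2&=\theta I[\hat\eta\,\varphi(\hat v)q(1/t)]+\varphi(v)\big(\theta I[q\hat\chi]+(1-\theta)I[\hat\psi_3]\big),\\
g_3&=\theta I[\hat\eta\,\varphi(\hat v)] .
\end{align*}
Consequently
\begin{align}
I\big[\hat\eta\,\varphi(\hat v)(q(1/t)-1)\big]&=0,\label{eq:c1}\\
\theta I[q\hat\chi]+(1-\theta)I[\hat\psi_3]&=0 .\label{eq:c2}
\end{align}

Next we divide the first two components of $L\psi=0$ by $-(p-1)v^{p-2}$. This gives
\[
\theta I[tw_-](\chi\pm\eta)+\theta I[w_+\hat\chi]\mp\theta I[w_-\hat\eta]+(1-\theta)I[\hat\psi_3]=0 .
\]
The difference and the sum of these two equations, together with the third component, are
\begin{align}
I[tw_-]\,\eta-I[w_-\hat\eta]&=0,\label{eq:k1}\\
\theta I[tw_-]\,\chi+\theta I[w_+\hat\chi]+(1-\theta)I[\hat\psi_3]&=0,\label{eq:k2}\\
I[\hat v^{p-2}(\psi_3-\hat\chi)]&=0 .\label{eq:k3}
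\end{align}

Equation \eqref{eq:k1} can be written as $I[tw_-(\eta/v-\hat\eta/\hat v)]=0$. By Lemma \ref{lem:mp}, $\eta$ is a constant multiple of $v$. Since $q(1/t)>1$, equation \eqref{eq:c1} forces $\eta=0$.

Now subtract \eqref{eq:c2} from \eqref{eq:k2}. The terms containing $\psi_3$ cancel, and $q-w_+=tw_-$. We are left with
\[
I[tw_-(\chi-\hat\chi)]=0 .
\]
By Lemma \ref{lem:mp}, $\chi$ is a constant $c$. Then $\psi_3=c$ by \eqref{eq:k3}, and \eqref{eq:c2} becomes $c(\theta I[q]+(1-\theta)m)=0$. Hence $c=0$.
\end{proof}

\begin{lemma}\label{lem:feedback}
There is a bounded linear map $B\colon X\to Z$ of finite rank such that $A=L+MB$ is invertible on $X$. Moreover $A^{-1}=D^{-1}+K$ with $K$ compact.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the finite dimensional space $\ker L$. By symmetry $\Pi L=0$. By Lemma \ref{lem:control}, $\Pi M$ maps $Z$ onto $\ker L$. Choose a linear right inverse $R\colon\ker L\to Z$, and put $B=R\Pi$.

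If $Ah=0$, then $0=\Pi Ah=\Pi h$. Thus $Bh=0$, so $Lh=0$, and $h=\Pi h=0$. As $A-D$ is compact, $A$ is invertible. Finally, $K=-D^{-1}(A-D)A^{-1}$ is compact.
\end{proof}

\subsection{From proportions to sets}

Call $\vartheta\in L^\infty(\Omega)^3$ \emph{admissible} if $\vartheta_j\ge0$ and $\sum_j\vartheta_j=1$. A \emph{cell} of order $n$ is a nonempty intersection of $\Omega$ with an open dyadic cube of side $2^{-n}$. Cutting a cell $Q$ by hyperplanes $\{y_1=\text{const}\}$, we obtain increasing subsets $Q(s)$, $0\le s\le1$, with $|Q(s)|=s|Q|$.

Let $\vartheta$ be admissible, with mean values $s_1,s_2,s_3$ on $Q$. On $Q$ we define $\Gamma_n\vartheta$ as the triple of characteristic functions of
\[
Q(s_1),\qquad Q(s_1+s_2)\setminus Q(s_1),\qquad Q\setminus Q(s_1+s_2).
\]
The map $\Gamma_n$ is continuous in $L^1$ and preserves the mean values on each cell. Hence, for $g\in C(\Ob)$,
\begin{equation}\label{eq:mix}
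\Big|\int_\Omega(\Gamma_n\vartheta-\vartheta)_j\,g\,dy\Big|\le2|\Omega|\max_Q\operatorname*{osc}_Qg .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:band}]
For $h\in X$ put
\[
\vartheta[h]=\bar\vartheta+Bh,\qquad G(h)=F(\bar a+h,\vartheta[h]).
\]
Then $G(0)=0$ and $G'(0)=A$. So for every small enough $r>0$ the following three statements hold whenever $\|h\|\le r$. The triple $\vartheta[h]$ is admissible,
\begin{equation}\label{eq:size}
\|h-A^{-1}G(h)\|\le\frac r2,
\end{equation}
and
\begin{equation}\label{eq:slope}
\Big|1-\frac{\partial_sf(x,\bar a_i(x)+s;\bar a+h,\vartheta[h])}{d_i(x)}\Big|\le\frac14
\quad\text{for }x\in\Ob,\ |s|\le r,\ i=1,2,3 .
\end{equation}
Fix such an $r$.

\emph{Step 1: a compact set.} Consider the functions
\[
x\mapsto f(x,\bar a_i(x)+s;\bar a+h,\vartheta)/d_i(x),
\]
where $|s|\le r$, $\|h\|\le r$ and $\vartheta$ is admissible. They have a common modulus of continuity $\omega_0$, because $h$ and $\vartheta$ appear only under the integral sign. For the same $h$ and $\vartheta$, the elements $F(\bar a+h,\vartheta)$ form a bounded subset of $X$. Since $K$ is compact, their images under $K$ have a common modulus of continuity $\omega_1$. Put $\omega=2(\omega_0+\omega_1)$ and
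\[
\K=\big\{h\in X:\ \|h\|\le r,\ |h_i(x)-h_i(x')|\le\omega(|x-x'|)\text{ for all }i,x,x'\big\}.
\]
This set is nonempty, convex and compact, and it does not depend on $n$.

\emph{Step 2: a fixed point.} Define continuous maps from $\K$ to $X$ by
\[
G_n(h)=F(\bar a+h,\Gamma_n\vartheta[h]),\qquad T_nh=h-A^{-1}G_n(h).
\]
For $h\in\K$, $x\in\Ob$ and $s$ in a bounded set, the functions
\[
y\mapsto J(x-y)\varphi(s-\bar a_j(y)-h_j(y))
\]
form an equicontinuous family. The same is true with $\varphi'$ in place of $\varphi$. By \eqref{eq:mix}, the change in $f$ and in $\partial_sf$ caused by replacing $\vartheta[h]$ with $\Gamma_n\vartheta[h]$ tends to zero as $n\to\infty$, uniformly in these variables.

Hence, for all large $n$ and all $h\in\K$, \eqref{eq:size} gives $\|T_nh\|\le r$, and \eqref{eq:slope} shows that
\[
\Psi_i(x,s)=s-\frac{f(x,\bar a_i(x)+s;\bar a+h,\Gamma_n\vartheta[h])}{d_i(x)}
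\]
is $\frac12$-Lipschitz in $s\in[-r,r]$. By Lemma \ref{lem:feedback},
\[
(T_nh)_i(x)=\Psi_i(x,h_i(x))-(KG_n(h))_i(x).
\]
Therefore $T_nh$ has modulus of continuity $\omega_0+\frac12\omega+\omega_1=\omega$. Thus $T_n(\K)\subset\K$, and Schauder's theorem gives $h\in\K$ with $G_n(h)=0$. The components of $\Gamma_n\vartheta[h]$ are the characteristic functions of a partition of $\Omega$, up to a null set. So
\[
u=\sum_j(\bar a_j+h_j)\,(\Gamma_n\vartheta[h])_j
\]
solves \eqref{eq:pt}.

\emph{Step 3: conclusion.} Carry out this construction for a sequence $r\to0$, choosing $n\to\infty$ along it. Then $h\to0$ uniformly, and by \eqref{eq:mix} $\Gamma_n\vartheta[h]\to\bar\vartheta$ weakly-$*$ in $L^\infty(\Omega)^3$. The solutions $u$ are uniformly bounded, they converge weakly to $\sum_j\bar a_j\bar\vartheta_j=0$, and
\[
\|u\|_p^p\to\sum_j\bar\vartheta_j\|\bar a_j\|_p^p=\theta>0 .
\]
After discarding finitely many terms and normalizing, we obtain the required eigenfunctions. They cannot lie in a finite dimensional space, where weak convergence implies strong convergence.
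\end{proof}

\section{The limit case $k\to\infty$}

We use two standard facts about the genus, see \cite[Chapter II.5]{Str}. The image of the unit sphere of $\R^k$ under an odd continuous map into $S$ belongs to $\Sigma_k$. If $Y\in\Sigma_k$ and $k>d$, every odd continuous map from $Y$ to $\R^d$ has a zero.

Write $\E=\Ss-\A$, where
\[
\A(u)=\int_\Omega\int_\Omega J(x-y)\,b(u(x),u(y))\,dx\,dy,\qquad
b(s,s')=\frac{|s+s'|^p-|s-s'|^p}2 .
\]
The function $b$ is odd in each variable, and the mean value theorem gives
\begin{equation}\label{eq:b}
|b(s,s')|\le C\big(|s|^{p-1}|s'|+|s||s'|^{p-1}\big).
\end{equation}

\begin{lemma}\label{lem:codim}
For every $\varepsilon>0$ there is an integer $d$ such that each $Y\in\Sigma_k$ with $k>d$ contains a function $u$ with $|\A(u)|\le\varepsilon$.
\end{lemma}

\begin{proof}
For $u\in S$ let $u^R=\max\{-R,\min\{u,R\}\}$. We have
\[
\int_{\{|u|>R\}}|u|^{p-1}\,dx\le R^{-1},\qquad\int_{\{|u|>R\}}|u|\,dx\le R^{1-p}.
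\]
By \eqref{eq:b} we can fix $R$ such that $|\A(u)-\A(u^R)|\le\varepsilon/2$ for all $u\in S$.

On $\Ob\times\Ob\times[-R,R]^2$, approximate $J(x-y)b(s,s')$ within $\varepsilon/(2|\Omega|^2)$ by a polynomial in $(x,y,s,s')$. Taking its odd part, we may assume that the polynomial is odd in $s$. Then $\A(u^R)$ is within $\varepsilon/2$ of a fixed linear combination of $d$ products of the form
\[
\Big(\int_\Omega x^\gamma(u^R)^j\,dx\Big)\Big(\int_\Omega y^{\gamma'}(u^R)^{j'}\,dy\Big),\qquad j\text{ odd}.
\]
The first factors define an odd continuous map from $S$ to $\R^d$. It has a zero $u\in Y$, and there $|\A(u)|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
The sequences are monotone because $\Sigma_{k+1}\subset\Sigma_k$. By Lemma \ref{lem:codim} and \eqref{eq:S}, we have $\lambda_k^-\ge2-\varepsilon$ and $\lambda_k^+\le\ls+\varepsilon$ for large $k$. It remains to prove that $\lambda_k^-\le2$ and $\lambda_k^+\ge\ls$ for every $k$.

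If $u\in S$ is supported in a ball $U\subset\Omega$, then
\[
\E(u)\le2+\int_U\int_UJ(x-y)|u(x)-u(y)|^p\,dx\,dy\le2+2^p\|J\|_\infty|U| .
\]
The space $L^p(U)$ contains subspaces of dimension $k$. Letting $|U|\to0$, we get $\lambda_k^-\le2$.

For a unit vector $\xi\in\R^k$ let
\[
s_\xi(x)=\operatorname{sign}\sum_{j=1}^k\xi_jx_1^{j-1},\qquad r_n(x)=\operatorname{sign}\sin(2^n\pi x_1).
\]
The map $\xi\mapsto vs_\xi r_n$ is odd and continuous with values in $S$, so its image belongs to $\Sigma_k$. Since $\Ss$ depends only on $|u|$, it equals $\ls$ on this image. On the other hand,
\[
\A(vs_\xi r_n)=\int_\Omega\int_\Omega\big[J(x-y)\,b(v(x),v(y))\,s_\xi(x)s_\xi(y)\big]\,r_n(x)r_n(y)\,dx\,dy .
\]
The functions in brackets form a compact subset of $L^1(\Omega\times\Omega)$, and $r_n(x)r_n(y)\to0$ weakly-$*$ in $L^\infty(\Omega\times\Omega)$. So this integral tends to zero as $n\to\infty$, uniformly in $\xi$. Hence $\lambda_k^+\ge\ls$.
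\end{proof}

\section{The constant kernel}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Write $[g]$ for the mean value of $g$ over $\Omega$, and put $\lambda=2(1-m)+2m\tau$. Then \eqref{eq:pt} becomes
\begin{equation}\label{eq:K}
[\varphi(u(x)-u)]=\tau\varphi(u(x)).
\end{equation}
In Lemma \ref{lem:PF} we can take $v$ constant. This gives $\lambda_1=2(1-m)$ and $\ls=2+2m(q(1)-1)$, which correspond to $\tau=0$ and $\tau=2^{p-2}$.

Constants solve \eqref{eq:K} with $\tau=0$. A function equal to $1$ on half of $\Omega$ and to $-1$ on the other half solves it with $\tau=2^{p-2}$. The values $1<\tau<2^{p-2}$ are covered by Theorem \ref{thm:band}. It remains to show that $1<\tau\le2^{p-2}$ for every nonconstant solution $u$.

Multiplying \eqref{eq:K} by $u(x)$ and integrating, we get
\[
2\tau[|u|^p]=\frac1{|\Omega|^2}\int_\Omega\int_\Omega|u(x)-u(y)|^p\,dx\,dy .
\]
In particular $\tau>0$. For the normalized measures, the map $u\mapsto u(x)-u(y)$ has norm at most $\sqrt2$ in $L^2$ and at most $2$ in $L^\infty$. By the Riesz--Thorin theorem the right-hand side is at most $2^{p-1}[|u|^p]$, so $\tau\le2^{p-2}$.

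Integrating \eqref{eq:K} gives $[\varphi(u)]=0$, so $u$ changes sign. The function
\[
\Phi(s)=[\varphi(1-su)]
\]
is continuous, and $\Phi(1/u(x))=\tau$ for almost every $x$ with $u(x)\neq0$.

Suppose that $u$ is not essentially bounded. Then $\Phi=\tau$ along a sequence of nonzero numbers tending to $0$, and $\tau=\Phi(0)=1$. Since $|\varphi(1-z)-1+(p-1)z|\le C(z^2+|z|^p)$, dominated convergence gives
\[
\Phi(s)=1-(p-1)[u]\,s+\frac{(p-1)(p-2)}2[u^2]\,s^2+o(s^2).
\]
Thus $\Phi(s)\ne1$ for all small $s\ne0$, a contradiction.

So $u$ has a finite essential supremum $a_+>0$ and a finite essential infimum $-a_-<0$. By continuity, $\Phi(1/a_+)=\Phi(-1/a_-)=\tau$. For $-a_-\le z\le a_+$, the strict convexity of $\varphi$ in $[0,\infty)$ gives
\[
a_+\varphi(1-z/a_+)+a_-\varphi(1+z/a_-)\ge a_++a_- ,
\]
with strict inequality unless $z=0$. Taking $z=u(y)$ and averaging over $y$, we conclude that $\tau>1$.
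\end{proof}

\begin{thebibliography}{99}

\bibitem{Am1} S. Amghibech, \emph{Eigenvalues of the discrete $p$-Laplacian for graphs}, Ars Combin. 67 (2003), 283--302.

\bibitem{Am2} S. Amghibech, \emph{On the discrete version of Picone's identity}, Discrete Appl. Math. 156 (2008), 1--10.

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero, \emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{BC} P. W. Bates and A. Chmaj, \emph{An integrodifferential model for phase transitions: stationary solutions in higher space dimensions}, J. Stat. Phys. 95 (1999), 1119--1139.

\bibitem{BR} P. A. Binding and B. P. Rynne, \emph{Variational and non-variational eigenvalues of the $p$-Laplacian}, J. Differential Equations 244 (2008), 24--39.

\bibitem{Bob} V. Bobkov, \emph{Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist}, arXiv:2604.01138.

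\bibitem{BF} L. Brasco and G. Franzina, \emph{A pathological example in nonlinear spectral theory}, Adv. Nonlinear Anal. 8 (2019), 707--714.

\bibitem{Col} M. J. Colbrook, \emph{Finiteness and exponential growth of full graph $p$-spectra}, arXiv:2609.20291.

\bibitem{Cov} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations 249 (2010), 2921--2953.

\bibitem{DFR} L. M. Del Pezzo, R. Ferreira and J. D. Rossi, \emph{Eigenvalues for a combination between local and nonlocal $p$-Laplacians}, Fract. Calc. Appl. Anal. 22 (2019), 1414--1436.

\bibitem{FBP} J. Fern\'andez Bonder and J. P. Pinasco, \emph{Non-Ljusternik--Schnirelmann eigenvalues of the Dirichlet $p$-Laplacian for every $p\ne2$}, arXiv:2612.42839.

\bibitem{GP} J. Garc\'ia Azorero and I. Peral Alonso, \emph{Existence and nonuniqueness for the $p$-Laplacian: nonlinear eigenvalues}, Comm. Partial Differential Equations 12 (1987), 1389--1430.

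\bibitem{GR} J. Garc\'ia-Meli\'an and J. D. Rossi, \emph{On the principal eigenvalue of some nonlocal diffusion problems}, J. Differential Equations 246 (2009), 21--38.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Lind} P. Lindqvist, \emph{On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. 109 (1990), 157--164.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{Str} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{Young} L. C. Young, \emph{Lectures on the Calculus of Variations and Optimal Control Theory}, Saunders, 1969.

\bibitem{Zh} D. Zhang, \emph{Graphon as a bridge between graphs and manifolds}, arXiv:2607.20213.

\end{thebibliography}

\end{document}
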